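\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}

\def\BZ{\mathbb{Z}}
\def\diag{\operatorname{diag}}
\def\Diag{\operatorname{Diag}}
\newcommand{\ol}[1]{\overline{#1}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[All minors of non-commutative friezes]{All minors of non-commutative friezes over arbitrary rings, their diagonal forms, and the triangle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coxeter frieze, Dieudonn\'{e} determinant, exchange relation, perfect matching, Smith normal form, $\operatorname{SL}_d$-frieze}

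\subjclass[2020]{05E99, 13F60, 15A15, 15A21}

\begin{abstract}
Cuntz, Holm, and J\o rgensen computed the Dieudonn\'{e} determinant of the matrix of a non-commutative frieze over a skew field. We determine all minors of this matrix, for any determinant function on any ring, in terms of perfect matchings. The triangle relations are not assumed, and only the values on edges need be invertible. When all values are invertible we also diagonalise every rectangular submatrix. Finally, we show that the failure of the triangle relations is measured by one conjugacy class, and we extend the determinant formula to friezes of higher order.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $P$ be an $n$-gon with vertex set $V=\BZ/n$, where $n\geqslant 3$, and let $\diag P$ be the set of ordered pairs of different vertices. A map $c:\diag P\to R$ to a ring gives a matrix $M_c=(c_{ij})_{1\leqslant i,j\leqslant n}$ with $c_{ii}=0$. Following Berenstein and Retakh \cite{BR} and Cuntz, Holm, and J\o rgensen \cite{CHJ}, we call $c$ a {\em frieze} if its values lie in the unit group $R^*$ and satisfy the triangle and exchange relations
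\begin{align}
\label{equ:triangle}
  c_{ij}c_{kj}^{-1}c_{ki} &= c_{ik}c_{jk}^{-1}c_{ji}
  && \text{for pairwise different $i,j,k$,}\\
\label{equ:exchange}
  c_{ik} &= c_{ij}c_{\ell j}^{-1}c_{\ell k}+c_{i\ell}c_{j\ell}^{-1}c_{jk}
  && \text{if $(i,k)$ crosses $(j,\ell)$.}
\end{align}
For a frieze over a skew field, \cite[thm.\ A]{CHJ} gives the Dieudonn\'{e} determinant
\begin{equation}
\label{equ:CHJ}
  \det M_c=\ol{-(-2)^{n-2}}\cdot\ol{c_{12}c_{23}\cdots c_{n-1,n}c_{n1}}.
\end{equation}
This generalises formulae of Broline, Crowe, and Isaacs \cite{BCI} and of Baur and Marsh \cite{BM}.

Restriction to subpolygons shows that \eqref{equ:CHJ} accounts for the principal minors of $M_c$. We will determine all minors. At the same time we remove three hypotheses: that $R$ is a skew field, that the triangle relations hold, and that the values on internal diagonals are invertible.

\begin{center}
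{\bf Friezes with a twist}
\end{center}

We work with the following version of the three-term recurrence of Coxeter \cite{Cox}.

\begin{Definition}[$q$-friezes]
\label{def:q}
Let $q$ be in $R^*$. A map $c:\diag P\to R$ is a {\em $q$-frieze} if the following hold for each vertex $i$.
\begin{enumerate}
\item $c_{i-1,i}$ and $c_{i+1,i}$ are in $R^*$.
\item There are an element $t_i$ of $R$ and a conjugate $q_i$ of $q$ under $R^*$ such that
\[
  c_{i-1,i}^{-1}\,c_{i-1,j}+q_i\,c_{i+1,i}^{-1}\,c_{i+1,j}=t_i\,c_{ij}
  \qquad\text{for all $j\neq i$.}
\]
\end{enumerate}
We always write $s=1+q$.
\end{Definition}

By Theorem \ref{thm:C} below, the friezes are the $1$-friezes with values in $R^*$, and every solution of \eqref{equ:exchange} in $R^*$ is a $q$-frieze for some $q$. The definition also covers Coxeter's patterns over $\BZ$, the friezes over quaternion orders in \cite{CHJquat}, and their reductions modulo ideals; see Example \ref{exa:q}.

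\begin{center}
{\bf Minors}
\end{center}

By a {\em determinant} $\Delta$ on $R$ we mean a multiplicative function from square matrices to a commutative monoid which is compatible with enlarging matrices; see Definition \ref{def:det}. We write $\ol a=\Delta(a)$ for $a$ in $R$.

Let $I,J\subseteq\{1,\ldots,n\}$ have at least two elements each, and let $M_{I,J}$ be the submatrix of $M_c$ with rows $I$ and columns $J$. Write $I\cup J=\{x_1<\cdots<x_\ell\}$. The pairs
\[
  (x_1,x_2),\ \ldots,\ (x_{\ell-1},x_\ell),\ (x_\ell,x_1)
\]
are the {\em sides}, and the last of them is the {\em closing side}. Let $G(I,J)$ be the graph on $(I\setminus J)\cup(J\setminus I)$ whose edges are the sides with one end in $I\setminus J$ and the other in $J\setminus I$. For a side $(x,y)$ set
\[
  \tau_{xy}=\prod_{k=x}^{y-1}\ol{q\,c_{k,k+1}c_{k+1,k}^{-1}},
\]
where $k$ runs along the boundary of $P$. This is a unit, and it equals $1$ if $q=1$ and $c_{k,k+1}=c_{k+1,k}$ for all $k$.

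We call $(I,J)$ {\em alternating} if every side is an edge of $G(I,J)$. Otherwise $G(I,J)$ is a disjoint union of paths, so it has at most one perfect matching. In the alternating case we rotate the numbering, which affects the minor only by a sign, so that $I=\{i_a\}$ and $J=\{j_a\}$ with $i_1<j_1<\cdots<i_m<j_m$. Read $a$ modulo $m$. Let $N_{I,J}$ be the $m\times m$ matrix with $c_{j_ai_a}q_{i_a}^{-1}$ in position $(a,a)$, with $c_{j_ai_{a+1}}$ in position $(a,a+1)$, and with zeroes elsewhere. If $c$ has values in $R^*$, set
\begin{equation}
\label{equ:omega}
  b_a=q_{i_a}c_{j_ai_a}^{-1}c_{j_ai_{a+1}},
  \qquad
  \omega=(-1)^m\,b_1b_2\cdots b_m.
\end{equation}

\begin{ThmIntro}[All minors]
\label{thm:A}
Let the following be given.
\begin{itemize}
\item $R$ is a ring with a determinant $\Delta$, and $c:\diag P\to R$ is a $q$-frieze.
\item $I$ and $J$ are sets of vertices with $|I|=|J|=m\geqslant 2$.
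\end{itemize}
Then the following hold.
\begin{enumerate}
\item If $G(I,J)$ has no perfect matching, then $\Delta(M_{I,J})=\ol 0$.
\item If $(I,J)$ is not alternating and $G(I,J)$ has the perfect matching $\mu$, then
\[
  \Delta(M_{I,J})=\ol{\varepsilon(\mu)\,s^{m-2}}\cdot
  \prod_{\text{\rm sides }(x,y)\notin\mu}\ol{c_{xy}}\;\cdot
  \prod_{(x,y)\in\mu,\ x\in I}\tau_{xy}.
\]
Here $\varepsilon(\mu)$ is $1$ if $\mu$ contains the closing side and $(-1)^{m-1}$ if not.
\item If $(I,J)$ is alternating, then
\begin{equation}
\label{equ:alt1}
  \ol s^{\,2}\cdot\Delta(M_{I,J})=\ol s^{\,m}\cdot\tau_{i_1j_1}\cdots\tau_{i_mj_m}\cdot\Delta(N_{I,J}).
\end{equation}
If moreover $c$ has values in $R^*$, then
\begin{equation}
\label{equ:alt2}
  \Delta(M_{I,J})=\ol s^{\,m-2}\cdot\ol{c_{i_1j_1}\cdots c_{i_mj_m}}\cdot\ol{1-\omega}.
\end{equation}
\end{enumerate}
\end{ThmIntro}

Formula \eqref{equ:CHJ} is part (ii) with $q=1$ and $I=J=V$, where $\mu$ is empty. The factor $\ol s^{\,2}$ in \eqref{equ:alt1} cannot be cancelled in general, even for $q=1$; see Example \ref{exa:cancel}. Over a skew field it does no harm: either $s$ is invertible, or $s=0$ and $M_c$ has rank two by Lemma \ref{lem:vectors}.

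For a symmetric frieze over a field, such as the matrix of Pl\"ucker coordinates in \cite{BM}, the three parts combine into a sum over the at most two perfect matchings of $G(I,J)$:
\[
  \det M_{I,J}=2^{m-2}\sum_{\mu}\varepsilon(\mu)\prod_{\text{sides }(x,y)\notin\mu}c_{xy}.
\]
Over the reals, a positive symmetric frieze matrix can be rescaled to the distance matrix of a weighted path. This special case therefore overlaps with work on principal and certain other minors of tree distance matrices \cite{CK}, \cite{GL}, \cite{RSW}.

\begin{center}
{\bf Diagonal forms}
\end{center}

Write $A\sim B$ if $B=XAY$ for invertible matrices $X,Y$ over $R$. The notation $a^{[k]}$ means $k$ repetitions of $a$. The next result holds without passing to a commutative quotient.

\begin{ThmIntro}[Diagonal forms of all submatrices]
\label{thm:B}
Let $R$ be a ring, let $c:\diag P\to R^*$ be a $q$-frieze, and let $|I|,|J|\geqslant 2$.
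\begin{enumerate}
\item Suppose that $(I,J)$ is not alternating. Let $\nu$ be the largest size of a matching in $G(I,J)$ and set $r=|I\cap J|+\nu$. Then $r\geqslant 2$ and
\[
  M_{I,J}\sim\begin{pmatrix}\Diag(1,1,s^{[r-2]})&0\\0&0\end{pmatrix}.
\]
\item Suppose that $(I,J)$ is alternating. Then $M_{I,J}\sim\Diag(1,1-\omega)$ if $m=2$, and
\[
  M_{I,J}\sim\Diag\big(1,1,s^{[m-3]},(1-\omega)(1+q_{i_1})\big)\quad\text{if $m\geqslant 3$.}
\]
\end{enumerate}
\end{ThmIntro}

\begin{center}
{\bf The triangle relations}
\end{center}

It was shown in \cite[thm.\ 7.1]{CHJcoeff} that local triangle and exchange relations imply all the others. We describe what happens when no triangle relation is imposed.

\begin{ThmIntro}[Exchange relations without triangle relations]
\label{thm:C}
Let $R$ be a ring and $c:\diag P\to R^*$ a map. The following are equivalent.
\begin{enumerate}
\item $c$ satisfies all exchange relations \eqref{equ:exchange}.
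\item $c$ satisfies those exchange relations in which $\{j,\ell\}=\{i-1,i+1\}$.
\item $c$ is a $q$-frieze for some $q$ in $R^*$.
\end{enumerate}
In this case each single triangle relation \eqref{equ:triangle} is equivalent to $q=1$, so one of them implies all of them.
\end{ThmIntro}

The exchange relations cannot be omitted from Theorem \ref{thm:A}. Suppose that $(i,k)$ crosses $(j,\ell)$, and take $I=\{i,j,\ell\}$ and $J=\{j,k,\ell\}$. Then $G(I,J)$ consists of two isolated vertices. The difference of the two sides of \eqref{equ:exchange} is the Schur complement of the block of $M_{I,J}$ indexed by $\{j,\ell\}$. So for a map to the units of a skew field, the conclusion of Theorem \ref{thm:A}(i) forces \eqref{equ:exchange}.

\begin{center}
{\bf Friezes of higher order}
\end{center}

Recurrences with $d+1$ terms give {\em $q$-friezes of order $d$}; see Definition \ref{def:order}. Those of Definition \ref{def:q} have order $2$.

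\begin{ThmIntro}[Determinants in all orders]
\label{thm:D}
Let $R$ be a ring with a determinant $\Delta$, and let $c:\diag P\to R$ be a $q$-frieze of order $d$, where $2\leqslant d<n$. Then
\[
  M_c\sim\Diag(1^{[d]},s^{[n-d]})
  \quad\text{and}\quad
  \Delta(M_c)=\ol{(-1)^{n-1}s^{n-d}}\cdot\ol{c_{12}c_{23}\cdots c_{n-1,n}c_{n1}}.
\]
\end{ThmIntro}

In particular, for even $d$ the matrix of a tame $\operatorname{SL}_d$-frieze of width $n-d-1$ has determinant $(-1)^{n-1}2^{n-d}$. We do not determine the other minors for $d\geqslant 3$.

For $d=2$, the diagonal form of the full matrix is due to Bessenrodt, Holm, and J\o rgensen \cite{BHJ} in the case of Coxeter's patterns. The factor $(1+q)^{n-2}$ occurs in Bessenrodt's polynomial version \cite{Bes}, where $q$ is a product of edge weights. Weak frieze determinants were factored along dissections in \cite{HJ} and \cite[prop.\ 2.4]{CHJ}. Our proofs do not use dissections. They start from the solutions of the recurrence, as in \cite{MOST} and the propagation formulae of \cite{CHJcoeff}. They also borrow two classical devices: triangular truncations of low rank matrices, as in \cite{GK}, and Jacobi's argument for complementary minors.

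Section \ref{sec:def} contains definitions and examples, Section \ref{sec:prel} carries out the main computations, and Section \ref{sec:proofs} deduces the four theorems.

\section{Definitions}
\label{sec:def}

\begin{Setup}
Rings are associative and unital. Vertices will be represented by integers, and the subscripts of $c$, $t$, and $q$ are read modulo $n$. The $k\times k$ identity matrix is $1_k$.
\end{Setup}

\begin{Definition}[Determinants]
\label{def:det}
A {\em determinant} on $R$ is a map $\Delta$ from the set of all square matrices over $R$ to a commutative monoid such that
\[
  \Delta(AB)=\Delta(A)\Delta(B),\qquad \Delta(A\oplus 1)=\Delta(A),\qquad \Delta(1)=1.
\]
\end{Definition}

Examples are the usual determinant, the Dieudonn\'{e} determinant, and reduced norms. If $R$ is stably finite, then another is the class in $\operatorname{K}_1(R)$, extended by zero to non-invertible matrices.

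\begin{Definition}[$q$-friezes of order $d$]
\label{def:order}
Let $2\leqslant d<n$ and let $q$ be in $R^*$. A map $c:\diag P\to R$ is a {\em $q$-frieze of order $d$} if the following hold for each $i$.
\begin{enumerate}
\item $c_{ii}=c_{i+1,i}=\cdots=c_{i+d-2,i}=0$, while $c_{i-1,i}$ and $c_{i+d-1,i}$ are in $R^*$.
\item There are elements $t_{i,e}$ of $R$ and a conjugate $q_i$ of $q$ such that, for each $j\not\equiv i$ modulo $n$, the sequence $f_k=c_{kj}$ satisfies
\begin{equation}
\tag{$E_i$}
  c_{i-1,i}^{-1}f_{i-1}+q_i\,c_{i+d-1,i}^{-1}f_{i+d-1}=\sum_{e=0}^{d-2}t_{i,e}f_{i+e}.
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Example}
\label{exa:q}
\leavevmode
\begin{enumerate}
\item A symmetric map to a commutative ring which satisfies the Ptolemy relations and has invertible edge values is a $1$-frieze. To see this, divide the Ptolemy relation for $i-1,i,i+1,j$ by $c_{i-1,i}c_{i,i+1}$.
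\item Setting $j=i+1$ in Definition \ref{def:q} gives $t_i=c_{i-1,i}^{-1}c_{i-1,i+1}c_{i,i+1}^{-1}$. Hence a frieze with values in a subring $R'$ and edge values in $R'^*$ is a $1$-frieze over $R'$. Ring homomorphisms preserve $1$-friezes, so zero values can occur.
\item Multiplying the entries below the diagonal of the matrix of a $1$-frieze by a central unit $q$ gives a $q$-frieze.
\item The diagonals of a tame $\operatorname{SL}_d$-frieze of width $n-d-1$ solve a single recurrence $f_i=a_i^1f_{i-1}-\cdots+(-1)^{d-1}f_{i-d}$ with $n$-periodic coefficients; see \cite{MOST} or \cite[sec.\ 3.4]{MG}. Using them as columns gives a $(-1)^d$-frieze of order $d$ with all $c_{i-1,i}=1$.
\end{enumerate}
\end{Example}

\begin{Example}
For a frieze on a pentagon, take $I=\{1,3,5\}$ and $J=\{2,4,5\}$. Then $\mu=\{(1,2),(3,4)\}$ and $\Delta(M_{I,J})=\ol{2c_{23}c_{45}c_{51}}\,\tau_{12}\tau_{34}$.

The quaternion frieze on a hexagon displayed in \cite[sec.\ 0]{CHJ} has all edge values $1$. For $I=\{1,3,5\}$ and $J=\{2,4,6\}$ we get $\omega=-1$, so
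\[
  M_{I,J}=\begin{pmatrix}1&1-k&1\\1&1&k\\-3k&1&1\end{pmatrix}\sim\Diag(1,1,4).
\]
\end{Example}

\begin{Example}[Failure of cancellation]
\label{exa:cancel}
Let $R=\BZ[x,y,z]$. Let $v_1,v_3,v_5,v_7$ be the columns $(\zeta,1)^T$ with $\zeta=0,\ x,\ x+y,\ x+y+z$, and let $v_2=v_4=v_6=v_8=(1,0)^T$. By Example \ref{exa:q}(i), setting $c_{ij}=c_{ji}=\det(v_j,v_i)$ for $i<j$ defines a $1$-frieze on an octagon. For $I=\{1,5\}$ and $J=\{3,7\}$ we have
\[
  M=M_{I,J}=\begin{pmatrix}x&x+y+z\\y&z\end{pmatrix},\qquad N_{I,J}=M^T.
\]
Form a commutative monoid from symbols $1$, $0$ and the isomorphism classes of finitely presented $R$-modules, by letting $1$ be neutral and all other products be $0$. Let $\Delta(A)$ be $1$ if $\det A$ is a unit, the class of the cokernel of $A$ if $\det A$ is irreducible, and $0$ otherwise. This is a determinant.

The polynomial $\det M=z(x-y)-y(x+y)$ is irreducible. Over $R/(2,x+y)=\mathbb{F}_2[x,z]$, both rows of $M$ equal $(x,z)$. There the cokernel of $M$ has torsion, while that of $M^T$ is isomorphic to the ideal $(x,z)$. Hence $\Delta(M)\neq\Delta(M^T)$, and \eqref{equ:alt1} becomes false if $\ol s^{\,2}$ is cancelled.
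\end{Example}

\section{Preliminary results}
\label{sec:prel}

\begin{Lemma}[Rules for determinants]
\label{lem:rules}
Let $\Delta$ be a determinant on $R$.
\begin{enumerate}
\item Elementary matrices have determinant $1$. Swapping two rows or two columns multiplies $\Delta$ by $\ol{-1}$.
\item The determinant of a block triangular matrix is the product of those of its diagonal blocks.
\item A matrix with a zero row or column has determinant $\ol 0$, and $\ol 0\,\Delta(A)=\ol 0$ for all $A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Conjugation by invertible matrices preserves $\Delta$, so $\Delta(1_k\oplus A)=\Delta(A)$. An elementary matrix of size at least three is a commutator of invertible matrices. A transposition matrix is a product of elementary matrices and $\Diag(-1,1,\ldots,1)$. This proves (i). Part (ii) follows from
\[
  \begin{pmatrix}A&C\\0&B\end{pmatrix}
  =\begin{pmatrix}1&0\\0&B\end{pmatrix}
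   \begin{pmatrix}1&C\\0&1\end{pmatrix}
   \begin{pmatrix}A&0\\0&1\end{pmatrix}
\]
and its lower triangular analogue. As $\ol 0$ is idempotent, every square zero matrix has determinant $\ol 0$. Multiplying it by $A$ gives $\ol 0\,\Delta(A)=\ol 0$, and the rest of (iii) follows from (i) and (ii).
\end{proof}

\begin{Lemma}[Solutions of the recurrence]
\label{lem:vectors}
Let $c$ be a $q$-frieze of order $d$. There are rows $u_i\in R^{1\times d}$ and columns $w_j\in R^{d\times 1}$, for $i,j$ in $\BZ$, and a $d\times d$ matrix $H$ with the following properties.
\begin{enumerate}
\item The matrices $U_i$ with rows $u_i,\ldots,u_{i+d-1}$ and $W_j$ with columns $w_j,\ldots,w_{j+d-1}$ are invertible.
\item $u_iw_j=c_{ij}$ for $j-n\leqslant i\leqslant j+d-2$.
\item $u_iw_j=-c_{ij}q_j^{-1}$ for $j\leqslant i\leqslant j+n+d-2$.
\item $Hw_j=w_jq_j$ for all $j$.
\end{enumerate}
This remains true if the units $q_i$ are not assumed to be conjugate.
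\end{Lemma}

\begin{proof}
The two outer coefficients of $(E_i)$ are invertible. So a solution of all the equations $(E_i)$ can be prescribed freely at $d$ consecutive indices, and is then unique. Let $(u_i)$ be the solution in row vectors with $U_1=1_d$. Consecutive matrices $U_i$ differ by an invertible left factor, so all are invertible. Define $w_j$ by
\[
  U_{j-1}w_j=(c_{j-1,j},0,\ldots,0)^T.
\]
The solution $f_i=u_iw_j$ agrees with $c_{ij}$ for $j-1\leqslant i\leqslant j+d-2$. Both sequences satisfy $(E_{j-1}),\ldots,(E_{j-n+1})$, which gives (ii). Equation $(E_j)$ reads $1+q_jc_{j+d-1,j}^{-1}f_{j+d-1}=0$. Thus $f_i=-c_{ij}q_j^{-1}$ for $j\leqslant i\leqslant j+d-1$, and $(E_{j+1}),\ldots,(E_{j+n-1})$ give (iii).

By (ii), $U_{j-1}W_j$ is upper triangular with diagonal entries $c_{j-1,j},\ldots,c_{j+d-2,j+d-1}$. Hence $W_j$ is invertible.

The coefficients of the recurrence are periodic, so $(u_{i-n})$ is also a solution and $u_{i-n}=-u_iH$ for a fixed matrix $H$. For $j\leqslant i\leqslant j+d-1$ we get $u_iHw_j=-c_{ij}=u_iw_jq_j$. This proves (iv).
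\end{proof}

\begin{Setup}
\label{set:two}
In the rest of this section $c$ is a $q$-frieze of order $2$, and $u_i$, $w_j$, $H$ are as in Lemma \ref{lem:vectors}. In particular $u_iw_i=0$. We have
\begin{equation}
\label{equ:uH}
  u_iH=q_i'u_i\qquad\text{with}\qquad q_i'=c_{i,i+1}q_{i+1}c_{i,i+1}^{-1},
\end{equation}
because both sides have the same products with $w_i$ and $w_{i+1}$. We fix a determinant $\Delta$ and define the units
\[
  g_i=\ol{c_{i,i+1}}\,\Delta(W_i)^{-1}.
\]
Given $J$, we write $\rho_x=(c_{xj})_{j\in J}$ for each vertex $x$.
\end{Setup}

\begin{Lemma}[Rows and columns along an arc]
\label{lem:arc}
Let $x<z\leqslant x+n$. If no integer strictly between $x$ and $z$ represents a vertex of $J$, then there is a matrix $B$ with $\rho_y=u_yB$ for all $x\leqslant y\leqslant z$. If none represents a vertex of $I$, then there is a matrix $B'$ with $(c_{iy})_{i\in I}=B'w_y$ for all $x\leqslant y\leqslant z$.
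\end{Lemma}

\begin{proof}
Represent $J$ in $[z,x+n]$, respectively $I$ in $[z-n,x]$, and use Lemma \ref{lem:vectors}(ii).
\end{proof}

\begin{Lemma}[Determinants of size two]
\label{lem:two}
For $x<y<x+n$ we have
\[
  \Delta(w_x,w_y)=g_x^{-1}\,\ol{c_{xy}},\qquad
  \Delta\binom{u_x}{u_y}=g_y\,\ol{c_{xy}},
\]
and both matrices are invertible if $c_{xy}$ is. Moreover,
\[
  g_xg_y^{-1}=\tau_{xy},\qquad \ol{q\,c_{xy}}=\tau_{xy}\,\ol{c_{yx}}.
\]
\end{Lemma}

\begin{proof}
The second row of $W_x^{-1}$ is $c_{x,x+1}^{-1}u_x$. So for arbitrary integers $x,y$,
\[
  W_x^{-1}(w_x,w_y)=\begin{pmatrix}1&*\\0&c_{x,x+1}^{-1}u_xw_y\end{pmatrix},
  \qquad
  \binom{u_x}{u_y}W_y=\begin{pmatrix}u_xw_y&*\\0&c_{y,y+1}\end{pmatrix}.
\]
This proves the first claims. Swapping the columns of $(w_x,w_y)$ and using $u_yw_x=-c_{yx}q_x^{-1}$ gives $\ol{q\,c_{xy}}=g_xg_y^{-1}\,\ol{c_{yx}}$. For $y=x+1$ this says $g_xg_{x+1}^{-1}=\tau_{x,x+1}$, and the general case follows by telescoping.
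\end{proof}

The elements $T_i^{hk}=c_{hi}^{-1}c_{hk}c_{ik}^{-1}$ in the next lemma are the non-commutative angles of \cite{BR}.

\begin{Lemma}[Three vertices]
\label{lem:three}
Suppose that $c$ has values in $R^*$. For $h<i<k<h+n$ we have
\[
  c_{hi}^{-1}u_h+q_i\,c_{ki}^{-1}u_k=T_i^{hk}u_i
  \qquad\text{and}\qquad
  T_i^{hk}=q_i\,T_i^{kh}.
\]
The restriction of $c$ to any subpolygon is again a $q$-frieze.
\end{Lemma}

\begin{proof}
The two sides of the first equation have the same products with $w_i$ and with $w_k$, and $(w_i,w_k)$ is invertible. Multiplying by $w_{h+n}$ gives the second equation. For the last claim, let $h,i,k$ be consecutive vertices of the subpolygon, and multiply the first equation by $w_j$ for its vertices $j$ in $[k,h+n]$.
\end{proof}

\begin{Proposition}[Non-alternating minors]
\label{pro:nonalt}
If $|I|=|J|=m\geqslant 2$ and $(I,J)$ is not alternating, then $\Delta(M_{I,J})$ is as stated in Theorem \ref{thm:A}(i) and (ii).
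\end{Proposition}

\begin{proof}
{\em Step 1: Rotation.} Consider the $m$ open arcs between consecutive vertices of $J$. If each contained a vertex of $I$, then $(I,J)$ would be alternating. So some side has both ends in $J$.

Replacing $x_1$ by $x_1+n$ makes the next side the closing one, and does not affect the claim. Indeed, if $x_1\in I\cap J$, then $\Delta(M_{I,J})$ is unchanged and neither side at $x_1$ lies in a matching. Otherwise $\Delta(M_{I,J})$ is multiplied by $\ol{(-1)^{m-1}}$, and a perfect matching contains exactly one side at $x_1$. We may therefore assume $x_1<\cdots<x_\ell<x_1+n$ with $x_1,x_\ell\in J$. The closing side is then not an edge of $G(I,J)$.

{\em Step 2: Factorisation.} Put $J'=J\setminus\{x_1,x_\ell\}$. Let $U$ have the rows $u_i$ for $i\in I$. Let $F$ be the $I\times J'$ matrix with entries $c_{ij}$ for $i<j$ and $0$ for $i\geqslant j$, and let $F_j$ denote its columns. By Lemma \ref{lem:vectors}, column $j\in J'$ of $M_{I,J}$ is
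\[
  F_j(1+q_j)-Uw_jq_j,
\]
while columns $x_\ell$ and $x_1$ are $Uw_{x_\ell}$ and $Uw_{x_1+n}$. Moving the first column to the end thus turns $M_{I,J}$ into
\[
  (F\mid U)\begin{pmatrix}\Diag(1+q_j)_{j\in J'}&0\\ *&(w_{x_\ell},w_{x_1+n})\end{pmatrix}.
\]
By Lemma \ref{lem:two},
\begin{equation}
\label{equ:factor}
  \Delta(M_{I,J})=\ol{(-1)^{m-1}s^{m-2}}\cdot g_{x_\ell}^{-1}\,\ol{c_{x_\ell x_1}}\cdot\Delta(F\mid U).
\end{equation}

{\em Step 3: Elimination.} Define heights
\[
  p_k=1+|I\cap\{x_1,\ldots,x_k\}|-|J\cap\{x_1,\ldots,x_k\}|,
\]
so that $p_0=p_\ell=1$ and $p_1\in\{0,1\}$. For $1\leqslant k<\ell$, let $B_k$ be the matrix whose columns are the $w_j$ with $j\in J'$ and $j>x_k$, followed by the two columns of $1_2$.

If $p_k\in\{0,1,2\}$, define a square matrix $\Phi_k$ as follows. Delete from $(F\mid U)$ the rows $i\leqslant x_k$ and the columns $F_j$ with $j\leqslant x_k$. Then place on top nothing if $p_k=0$, the row $u_{x_k}B_k$ if $p_k=1$, and the two rows of $B_k$ if $p_k=2$. Note that $\Phi_1=(F\mid U)$. Set $\phi_k=\Delta(\Phi_k)$.

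Let $k\leqslant\ell-2$ and write $x=x_k$, $y=x_{k+1}$. If $y\in I$, then row $y$ of $\Phi_k$ is $u_yB_k$. There are six cases.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $p_k=0$ and $y\in J$. The first column is zero, so $\phi_k=\ol 0$.
\item $p_k=2$ and $y\in I$. Row $y$ is a left combination of the top two rows, so $\phi_k=\ol 0$.
\item $p_k=0$ and $y\notin J$. Then $p_{k+1}=1$ and $\Phi_k=\Phi_{k+1}$, so $\phi_k=\phi_{k+1}$.
\item $p_k=1$ and $y\in J$. The first column is $(c_{xy},0,\ldots,0)^T$. Deleting the first row and column leaves $\Phi_{k+1}$, so $\phi_k=\ol{c_{xy}}\,\phi_{k+1}$.
\item $p_k=1$ and $y\notin J$. Then $p_{k+1}=2$, and the top two rows are $\binom{u_x}{u_y}B_{k+1}$. By Lemma \ref{lem:two}, $\phi_k=g_y\,\ol{c_{xy}}\,\phi_{k+1}$.
\item $p_k=2$ and $y\notin I$. Then $p_{k+1}=1$. Multiply the top two rows by $W_y^{-1}$. The first column becomes $(1,0,\ldots,0)^T$ and the second row becomes $c_{y,y+1}^{-1}u_yB_k$. Hence $\phi_k=g_y^{-1}\phi_{k+1}$.
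\end{enumerate}
For $k=\ell-1$ we have $y\in J$ and $p_\ell=1$. So either we are in case (d) with $\Phi_k=\binom{u_x}{u_y}$, or in case (f) with $\Phi_k=1_2$. In both, the stated formula holds if we set $\phi_\ell=g_{x_\ell}$.

{\em Step 4: The matching.} Run through $k=1,2,\ldots$. Suppose that (a) and (b) never occur. A side $(x_k,x_{k+1})$ with $p_k=0$ then goes from $J\setminus I$ to $I\setminus J$, and one with $p_k=2$ goes from $I\setminus J$ to $J\setminus I$. At each vertex of $G(I,J)$ the height changes to or from $1$, so these sides form a perfect matching.

Conversely, let $\mu$ be a perfect matching. It avoids the closing side. Hence $p_k=1$ if $(x_k,x_{k+1})\notin\mu$, and otherwise $p_k$ is $2$ or $0$ according as $x_k$ is in $I$ or in $J$. So (a) and (b) never occur.

Thus $\phi_1=\ol 0$ if there is no perfect matching. If there is one, multiplying the formulae of Step 3 gives
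\[
  \phi_1=g_{x_\ell}\prod_{\substack{1\leqslant k<\ell\\ p_k=1}}\ol{c_{x_kx_{k+1}}}\;
  \prod_{\substack{1\leqslant k<\ell\\ p_k=2}}g_{x_k}g_{x_{k+1}}^{-1}.
\]
Insert this in \eqref{equ:factor} and use $g_xg_y^{-1}=\tau_{xy}$.
\end{proof}

\begin{Proposition}[Alternating minors]
\label{pro:alt}
If $(I,J)$ is alternating, then \eqref{equ:alt1} holds.
\end{Proposition}

\begin{proof}
Define $m\times m$ block matrices $D$ and $E$ with blocks of size $2\times 2$. Let $E_{ab}$ be $1_2$ for $a\leqslant b$ and $-H$ for $a>b$. Let $D_{aa}=1_2$, let $D_{a,a+1}=-1_2$ for $a<m$, let $D_{m1}=H$, and let the other blocks of $D$ be zero. Then $DE$ is block diagonal with all diagonal blocks equal to $1_2+H$.

By Lemma \ref{lem:vectors}(iv), $W_j^{-1}(1_2+H)W_j=\Diag(1+q_j,1+q_{j+1})$. Successively adding each block column of $D$ to the next makes it block triangular and gives $\Delta(D)=\Delta(1_2+H)=\ol s^{\,2}$.

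Set $X=\bigoplus_aU_{i_a}$ and $Y=\bigoplus_aW_{j_a}$, and put
\[
  A=Y^{-1}DX^{-1},\qquad B=XEY.
\]
Then $AB$ is diagonal, and its diagonal entries are conjugates of $s$. Reorder rows and columns so that the odd indices $o$ precede the even indices $e$. The block $B_{oo}$ has entries $u_{i_a}E_{ab}w_{j_b}=c_{i_aj_b}$, so it is $M_{I,J}$. We have
\[
  A\begin{pmatrix}B_{oo}&0\\B_{eo}&1_m\end{pmatrix}
  =\begin{pmatrix}\Diag(1+q_{j_a})&A_{oe}\\0&A_{ee}\end{pmatrix},
\]
and therefore
\begin{equation}
\label{equ:Jacobi}
  \Delta(A)\,\Delta(M_{I,J})=\ol s^{\,m}\,\Delta(A_{ee}).
\end{equation}
The second row of $W_j^{-1}$ is $c_{j,j+1}^{-1}u_j$, and the second column of $U_i^{-1}$ is $-w_iq_ic_{i+1,i}^{-1}$. By Lemma \ref{lem:vectors}, the matrix with entries $-u_{j_a}D_{ab}w_{i_b}$ is $N_{I,J}$. Hence
\[
  \Delta(A_{ee})=\kappa\,\Delta(N_{I,J}),\qquad
  \kappa=\prod_a\ol{c_{j_a,j_a+1}^{-1}\,q\,c_{i_a+1,i_a}^{-1}}.
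\]
On the other hand, $\Delta(W_j)=g_j^{-1}\,\ol{c_{j,j+1}}$, and Lemma \ref{lem:two} gives $\Delta(U_i)=g_i\,\ol{q^{-1}c_{i+1,i}}$. So
\[
  \Delta(A)=\ol s^{\,2}\,\kappa\prod_ag_{j_a}g_{i_a}^{-1}=\ol s^{\,2}\,\kappa\prod_a\tau_{i_aj_a}^{-1}.
\]
Substitute in \eqref{equ:Jacobi} and cancel the unit $\kappa$.
\end{proof}

\begin{Lemma}[Extracting the factor $1-\omega$]
\label{lem:omega}
Suppose that $c$ has values in $R^*$ and that $(I,J)$ is alternating. Put $j_0=j_m-n$ and $T_a=T_{i_a}^{j_{a-1}j_a}$. Let $Z$ be the matrix with rows $\rho_{i_1},\ldots,\rho_{i_{m-1}},c_{j_0i_1}^{-1}\rho_{j_0}$. Then
\[
  XM_{I,J}=\Diag(1,\ldots,1,1-\omega)\,Z
\]
for an invertible matrix $X$ with $\Delta(X)=\ol{(-1)^{m-1}b_1\cdots b_{m-1}T_m}$.
\end{Lemma}

\begin{proof}
Set $\sigma_a=c_{j_{a-1}i_a}^{-1}\rho_{j_{a-1}}$, so that $\sigma_{m+1}=\sigma_1$. Lemmas \ref{lem:arc} and \ref{lem:three}, applied to $j_{a-1}<i_a<j_a$, give $\sigma_a+b_a\sigma_{a+1}=T_a\rho_{i_a}$. The following sum therefore telescopes:
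\[
  \sum_{a=1}^m(-1)^{a-1}b_1\cdots b_{a-1}T_a\,\rho_{i_a}=(1-\omega)\sigma_1.
\]
Obtain $X$ from $1_m$ by replacing the last row with the coefficients of this sum.
\end{proof}

\section{Proofs of Theorems \ref{thm:A}, \ref{thm:B}, \ref{thm:C}, \ref{thm:D}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:A} (All minors)]
In the alternating case $G(I,J)$ is an even cycle and has a perfect matching. So Propositions \ref{pro:nonalt} and \ref{pro:alt} prove everything except \eqref{equ:alt2}.

For this we use Lemma \ref{lem:omega}. Up to the factor in its last row, $Z$ is $M_{I',J}$ with $I'=\{i_1,\ldots,i_{m-1},j_m\}$. The pair $(I',J)$ is not alternating, and it has the perfect matching consisting of the $(i_a,j_a)$ with $a<m$. Part (ii) gives
\[
  \Delta(Z)=\ol{(-1)^{m-1}s^{m-2}}\cdot\ol{c_{j_{m-1}j_m}}\cdot
  \prod_{a=1}^{m-2}\ol{c_{j_ai_{a+1}}}\cdot\prod_{a=1}^{m-1}\tau_{i_aj_a}.
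\]
We have $c_{j_{m-1}j_m}=c_{j_{m-1}i_m}T_mc_{i_mj_m}$, and Lemma \ref{lem:two} gives $\ol{c_{j_ai_{a+1}}}\,\tau_{i_aj_a}=\ol{b_ac_{i_aj_a}}$. Hence
\[
  \Delta(Z)=\Delta(X)\cdot\ol s^{\,m-2}\cdot\ol{c_{i_1j_1}\cdots c_{i_mj_m}}.
\]
Since $\Delta(X)\Delta(M_{I,J})=\ol{1-\omega}\cdot\Delta(Z)$ and $\Delta(X)$ is a unit, \eqref{equ:alt2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} (Diagonal forms of all submatrices)]
We will use Theorem \ref{thm:D}, whose proof below depends only on Lemmas \ref{lem:rules} and \ref{lem:vectors}.

(i) We use induction on $|I\cup J|$. If $I=J$, then $r=|I|$. For $r=2$ the matrix is invertible. For $r\geqslant 3$, apply Theorem \ref{thm:D} to the restriction of $c$, which is a $q$-frieze by Lemma \ref{lem:three}.

Let $I\neq J$, so that $|I\cup J|\geqslant 3$. The graph $G(I,J)$ is a non-empty union of paths, so it has a vertex $y$ of degree at most one. Assume $y\in I\setminus J$; the other case is identical, with columns and the $w_j$ in place of rows and the $u_i$. Of the two neighbours $x,z$ of $y$ in the cyclic order on $I\cup J$, at least one is in $I$, say $x$. Choose representatives so that $y$ is the only element of $I\cup J$ between $x$ and $z$. By Lemma \ref{lem:arc}, the rows $\rho_x,\rho_y,\rho_z$ are $u_xB,u_yB,u_zB$ for a common matrix $B$. By Lemma \ref{lem:two}, any two of $u_x,u_y,u_z$ form an invertible matrix.

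Case 1: $z\in I$. Then $\rho_y$ is a left combination of $\rho_x$ and $\rho_z$. With $I'=I\setminus\{y\}$, the matrix $M_{I,J}$ is equivalent to $M_{I',J}$ with a zero row added. The graph loses only the isolated vertex $y$, so $r$ is unchanged.

Case 2: $z\notin I$. Then $\binom{\rho_x}{\rho_y}$ and $\binom{\rho_x}{\rho_z}$ differ by an invertible left factor. With $I'=(I\setminus\{y\})\cup\{z\}$ we get $M_{I,J}\sim M_{I',J}$. The graph loses the leaf $y$ and its neighbour $z$, so $\nu$ drops by one. Also $|I\cap J|$ grows by one, so $r$ is unchanged.

In both cases $x$ and $z$ lie in $I'$ and are consecutive in $I'\cup J$. Thus $|I'|\geqslant 2$, the pair $(I',J)$ is not alternating, and the induction hypothesis applies.

(ii) By Lemma \ref{lem:omega} it suffices to diagonalise $\Diag(1,\ldots,1,1-\omega)Z$. If $m=2$, then
\[
  Z=\Diag(1,c_{j_0i_1}^{-1})\binom{u_{i_1}}{u_{j_0}}(w_{j_1},w_{j_2})
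\]
is invertible, and we are done.

Let $m\geqslant 3$. Regard the rows of $Z$ as linear forms in a column $(\alpha_1,\ldots,\alpha_m)^T$; multiplying on the right by an invertible matrix is then a change of coordinates. Put $\Sigma=1_2+H$ and $v=\sum_bw_{j_b}\alpha_b$. By Lemma \ref{lem:vectors}, the forms are
\[
  u_{i_a}\Big(v-\Sigma\sum_{b<a}w_{j_b}\alpha_b\Big)\quad(1\leqslant a<m)
  \qquad\text{and}\qquad
  c_{j_0i_1}^{-1}u_{j_0}v.
\]
As $(w_{j_{m-1}},w_{j_m})$ is invertible, $(\alpha_1,\ldots,\alpha_{m-2},v)$ is a system of coordinates. Set
\[
  \beta=(u_{i_2}w_{i_1})^{-1}u_{i_2}w_{j_1}\alpha_1,\qquad
  v'=v-\Sigma w_{i_1}\beta,\qquad
  \gamma_a=u_{i_a}\Big(w_{i_1}\beta-\sum_{b<a}w_{j_b}\alpha_b\Big).
\]
Then $\gamma_1=\gamma_2=0$. For $3\leqslant a<m$, the form $\gamma_a$ involves only $\alpha_1,\ldots,\alpha_{a-1}$, and the coefficient of $\alpha_{a-1}$ is a unit. So $(v',\gamma_3,\ldots,\gamma_{m-1},\beta)$ is also a system of coordinates. By \eqref{equ:uH} and Lemma \ref{lem:vectors}(iv), the rows of $\Diag(1,\ldots,1,1-\omega)Z$ become
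\[
  u_{i_a}v'+(1+q'_{i_a})\gamma_a\quad(1\leqslant a<m)
  \qquad\text{and}\qquad
  (1-\omega)\big(c_{j_0i_1}^{-1}u_{j_0}v'+(1+q_{i_1})\beta\big).
\]
The first two are $u_{i_1}v'$ and $u_{i_2}v'$. They can replace $v'$ as coordinates, and row operations then remove $v'$ from the other forms. Each $1+q'_{i_a}$ is conjugate to $s$, so we obtain the stated diagonal form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (Exchange relations without triangle relations)]
Clearly (i) implies (ii). Assume (ii). For each $j\neq i$ we have
\[
  c_{ij}=c_{i,i+1}c_{i-1,i+1}^{-1}c_{i-1,j}+c_{i,i-1}c_{i+1,i-1}^{-1}c_{i+1,j},
\]
the cases $j=i\pm1$ being trivial. Multiplying on the left by $t_i=T_i^{i-1,i+1}$ gives the recurrence of Definition \ref{def:q} with the unit $q_i=T_i^{i-1,i+1}(T_i^{i+1,i-1})^{-1}$. Lemma \ref{lem:vectors} and Equation \eqref{equ:uH} do not need the $q_i$ to be conjugate, and they give
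\[
  q_i'c_{i,i+2}=u_iHw_{i+2}=c_{i,i+2}q_{i+2}.
\]
So $q_{i+1}$ and $q_{i+2}$ are both conjugate to $q_i'$, for every $i$. This proves (iii).

Assume (iii). For $\ell<i<j<\ell+n$, Lemma \ref{lem:three} gives
\begin{equation}
\label{equ:twisted}
  (T_i^{\ell j})^{-1}=c_{ij}c_{\ell j}^{-1}c_{\ell i}=c_{i\ell}c_{j\ell}^{-1}c_{ji}\,q_i^{-1}.
\end{equation}
Multiplying the first equation of that lemma by this element yields
\[
  u_i=c_{ij}c_{\ell j}^{-1}u_\ell+c_{i\ell}c_{j\ell}^{-1}u_j.
\]
Now multiply by $w_k$ for $j<k<\ell+n$. Since \eqref{equ:exchange} is symmetric in $j$ and $\ell$, we obtain every exchange relation, which proves (i).

Finally, \eqref{equ:twisted} shows that a triangle relation starting at the vertex $i$ holds if and only if $q_i=1$, that is, if and only if $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} (Determinants in all orders)]
Move the first column of $M_c$ to the end, so that the columns are indexed by $2,\ldots,n+1$. Let $U$ have the rows $u_1,\ldots,u_n$. For $2\leqslant j\leqslant n-d+1$, let $F_j$ be the column with entries $c_{ij}$ for $i<j$ and $0$ for $i\geqslant j$, and let $F$ have these columns.

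By Lemma \ref{lem:vectors}, column $j$ of the shifted matrix is $F_j(1+q_j)-Uw_jq_j$ for $j\leqslant n-d+1$, and it is $Uw_j$ for the last $d$ values of $j$. So the shifted matrix is
\[
  (F\mid U)\begin{pmatrix}\Diag(1+q_2,\ldots,1+q_{n-d+1})&0\\ *&W_{n-d+2}\end{pmatrix}.
\]
The first factor is block upper triangular with diagonal blocks $c_{12},\ldots,c_{n-d,n-d+1},U_{n-d+1}$, so it is invertible. The second is equivalent to $\Diag(s^{[n-d]},1^{[d]})$ because $W_{n-d+2}$ is invertible. This proves the diagonal form.

The product $U_{n-d+1}W_{n-d+2}$ is upper triangular with diagonal entries $c_{n-d+1,n-d+2},\ldots,c_{n1}$. Hence the shifted matrix has determinant $\ol s^{\,n-d}\cdot\ol{c_{12}\cdots c_{n1}}$, and the shift contributes $\ol{(-1)^{n-1}}$.
\end{proof}

\end{document}
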